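\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\A}{\operatorname{A}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Second and Third Terms of Hilbert-Kunz Functions}
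\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13C20, 13D40, 14C17}
\keywords{Hilbert-Kunz function, second coefficient, numerically Cartier divisor}

\begin{document}

\begin{abstract}
Let $R$ be an $F$-finite local domain with perfect residue field that is regular in codimension one and has a suitable regular alteration, for instance the local ring of a closed point on a normal variety over a perfect field. We prove that the second coefficient of the Hilbert-Kunz function of $R$ vanishes for every $\m$-primary ideal if and only if $R$ is numerically $\Q$-Gorenstein. More generally, the second coefficients of modules span the dual of the group of divisor classes modulo numerically $\Q$-Cartier ones.

We also show that the third term of a Hilbert-Kunz function need not be asymptotically periodic, even for a three-dimensional normal isolated singularity over $\overline{\mathbb F}_p$. This rules out a shape proposed by Huneke, McDermott and Monsky.
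\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns the two terms of a Hilbert-Kunz function that follow the leading one. We determine which divisor classes are detected by the second term, and we show that the third term does not have the shape that was proposed for it.

Let $(R,\m)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d$, with perfect residue field $k$. Modules are finitely generated, and $q$ always stands for $p^n$. The Hilbert-Kunz function of a module $M$ with respect to an $\m$-primary ideal $I$ is
\[ \varphi^I_n(M)=\ell(M/I^{[q]}M). \]
Monsky \cite{Mon} proved that it equals $\alpha_I(M)q^d+O(q^{d-1})$. The next term was found for normal rings by Huneke, McDermott and Monsky. Normality was then relaxed by Chan and Kurano, and independently by Hochster and Yao.

\begin{theorem}[\cite{HMM}, {\cite[Theorems 3.2 and 4.1]{CK}}, \cite{HY}]\label{known1}
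If $R$ is an excellent domain that is regular in codimension one, then
\[ \varphi^I_n(M)=\alpha_I(M)q^d+\beta_I(M)q^{d-1}+O(q^{d-2}). \]
There is a homomorphism $\tau_I:\A_{d-1}(R)\to\R$ such that $\beta_I(M)=r\beta_I(R)+\tau_I([M]_{d-1})$ for every torsion free module $M$ of rank $r$.
\end{theorem}

The vanishing of $\beta_I(R)$ is tied to the canonical class $K\in\A_{d-1}(R)$.

\begin{theorem}[\cite{K2}, {\cite[Theorems 3.3 and 3.5]{CK}}]\label{known2}
Let $R$ be as in Theorem~\ref{known1} and $F$-finite.

$(a)$ If $K$ is torsion, then $\beta_I(R)=0$ for every $I$.

$(b)$ If $R$ is Cohen-Macaulay, then $\beta_I(R)=0$ for every $I$ of finite projective dimension if and only if $K$ vanishes in the numerical Chow group of \cite{K1}.
\end{theorem}

The condition in (a) is not necessary, by Brenner's results in graded dimension two \cite{Br1}. Part (b) is a criterion, but it rests on the singular Riemann-Roch theorem and says nothing about ideals of infinite projective dimension, such as $\m$. It is therefore natural to ask exactly when $\beta_I(R)$ vanishes for all $I$, and what the homomorphisms $\tau_I$ measure.

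Our first goal is to answer both questions. The answer uses the numerically $\Q$-Cartier divisors of \cite{BdFF,BdFFU}. Theorem~\ref{main} states that
\[ \bigcap_I\ker\tau_I=\{\text{numerically $\Q$-Cartier classes}\}, \]
and that the $\tau_I$ form a group which spans the real dual of $\A_{d-1}(R)$ modulo these classes. It follows (Theorem~\ref{beta}) that
\[ \beta_I(R)=0\text{ for all }I\iff R\text{ is numerically $\Q$-Gorenstein}, \]
and that otherwise $\beta_I(R)$ takes arbitrarily large values of both signs. In particular the second coefficient of $R$ always vanishes in dimension two, and the converse of Theorem~\ref{known2}(a) holds for strongly $F$-regular rings. The criterion differs from the one in Theorem~\ref{known2}(b). In Example~\ref{K3}, a Cohen-Macaulay normal ring has a nonzero second coefficient that no ideal of finite projective dimension detects.

These results assume that $R$ has a regular alteration of the kind described in Section~\ref{prelim}. This holds for rings essentially of finite type over a field, for their completions, and in dimension two. We do not know how to remove the assumption for arbitrary complete rings.

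The main difficulty is to produce enough ideals with $\tau_I\ne0$ when no Riemann-Roch formula is available. We do this by exchanging two limits. A sequence of finite length modules $N_t$ is built from ample divisors on the alteration. For fixed $n$, the growth of the associated Hilbert-Kunz functions in $t$ is governed by intersection numbers. For fixed $t$, their growth in $n$ is governed by $\tau$. A uniform version of the estimate in \cite{HMM} allows us to compare the two.

Our second goal concerns the error term. In the introduction of \cite{HMM} it is suggested that one may always have
\begin{equation}\label{shape}
\varphi^I_n(M)=\alpha q^d+\beta q^{d-1}+(\text{periodic})\,q^{d-2}+o(q^{d-2}).
\end{equation}
The Han-Monsky example quoted in \cite{HMM,CK} is consistent with this. Theorem~\ref{third} shows that \eqref{shape} fails over $\overline{\mathbb F}_p$, for every $p$ and every $d\ge3$.

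The paper is organized as follows. Section~\ref{prelim} fixes notation and states the uniform estimate. Section~\ref{mainsec} contains the theorems on the second coefficient. Section~\ref{thirdsec} treats the third term. The uniform estimate, and the passage from finite length modules to ideals, are proved in the appendix, Section~\ref{app}.

\section{Preliminary on Divisor Classes and Alterations}\label{prelim}

Throughout Sections~\ref{prelim}, \ref{mainsec} and \ref{app}, $R$ is an $F$-finite local domain of dimension $d\ge2$, regular in codimension one, with perfect residue field $k$. Such a ring is excellent \cite{Kun} and has a canonical module $\omega$ \cite{Ga}. We write ${}^nM$ for $M$ viewed as a module through the $n$-th power of Frobenius. If $M$ has rank $r$, then ${}^nM$ has rank $rq^d$.

The group $\A_{d-1}(R)$ consists of Weil divisors modulo linear equivalence. We write $\cl(M)$ for the class $[M]_{d-1}$ of \cite[Section 2]{CK}. It is additive on short exact sequences, and on the regular locus it is the class of the determinant of $M$. Every class is represented by an effective divisor, and is also of the form $\cl(L)$ for a nonzero ideal $L$. Put $K=\cl(\omega)$. For $M$ of rank $r$ we have
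\begin{equation}\label{classes}
\cl({}^nM)=r\cl({}^nR)+q^{d-1}\cl(M),\qquad \cl(\Hom(M,\omega))=rK-\cl(M).
\end{equation}
The first formula follows by embedding $R^r$ in $M$, since ${}^n(R/\p)$ has rank $q^{d-1}$ over $R/\p$ when $\p$ has height one. The second is checked on the regular locus. Applied to $\Hom({}^1R,\omega)\cong{}^1\omega$, they give
\begin{equation}\label{frobclass}
2\cl({}^1R)=(p^d-p^{d-1})K .
\end{equation}

It is convenient to replace $R/I$ by an arbitrary module $N$ of finite length. We set
\[ \varphi^N_n(M)=\ell(N\otimes_R{}^nM), \]
which is $\varphi^I_n(M)$ when $N=R/I$. For a finite set $\Sigma$ of nonzero primes, put
\[ |N|_\Sigma=\sum_{\p\in\Sigma}\big(\ell(N\otimes R/\p)+\ell(\tor_1^R(N,R/\p))\big). \]
The next two statements are proved in Section~\ref{app}.

\begin{proposition}\label{uniform}
There are homomorphisms $\tau_N:\A_{d-1}(R)\to\R$, one for each module $N$ of finite length, with the following property. For every torsion free module $M$ of rank $r$, there are a constant $C$ and a finite set $\Sigma$ of nonzero primes such that
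\[ \big|\varphi^N_n(M)-r\varphi^N_n(R)-\tau_N(\cl M)\,q^{d-1}\big|\le C\,|N|_\Sigma\,q^{d-2} \]
for all $n\ge 0$ and all $N$.
\end{proposition}

\begin{proposition}\label{ideals}
Every $\tau_N$ is equal to $\tau_I=\tau_{R/I}$ for some $\m$-primary ideal $I$. These homomorphisms form a subgroup of $\Hom(\A_{d-1}(R),\R)$.
\end{proposition}

Taking $M={}^1R$ in Proposition~\ref{uniform} and using \eqref{frobclass}, we see that $u_n=\varphi^I_n(R)+\frac12\tau_I(K)q^{d-1}$ satisfies $u_{n+1}=p^du_n+O(q^{d-2})$. Hence $u_n=\alpha q^d+O(q^{d-2})$ for some $\alpha$. This recovers Kurano's formula \cite{K2}: for torsion free $M$ of rank $r$,
\begin{equation}\label{kurano}
\beta_I(M)=\tfrac12\,\tau_I\big(2\cl(M)-rK\big).
\end{equation}

By a \emph{good alteration} of $R$ we mean a projective, surjective, generically finite morphism $\pi:Y\to\Spec R$ such that $Y$ is regular and integral and $\m\OO_Y=\OO_Y(-Z_0)$ is invertible. If $R$ is essentially of finite type over a field, one is obtained by applying de Jong's theorem \cite{dJ} to the blow-up of $\m$. If $R$ is the completion of such a ring, take a component of the base change. If $d=2$, use Lipman's resolution \cite{Li}.

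Fix a good alteration. The components $E_1,\dots,E_s$ of the closed fibre $E$ are projective varieties of dimension $d-1$ over $k$, and intersection numbers are computed over $k$. A prime divisor on $Y$ is \emph{exceptional} if its image has codimension at least two. Let $N^1(Y)$ be $\Pic(Y)_\Q$ modulo the classes of degree zero on all curves in $E$. By the N\'eron-Severi theorem, the image of $\Pic(Y)$ in $N^1(Y)$ is finitely generated. Let $\mathcal N$ be the quotient of $N^1(Y)$ by the span of the exceptional divisors.

A Weil divisor $D$ on $\Spec R$ is Cartier on the regular locus. Pull it back over that locus and extend the result to a divisor $D_Y$ on $Y$. This is well defined modulo exceptional divisors, and $\pi_*D_Y=(\deg\pi)D$. We obtain a homomorphism
\[ \nu:\A_{d-1}(R)\longrightarrow\mathcal N . \]
We call $D$ \emph{numerically $\Q$-Cartier} if $\nu(D)=0$, and $R$ \emph{numerically $\Q$-Gorenstein} if $\nu(K)=0$. For resolutions this is the notion of \cite{BdFFU}; see \cite{Ta} for alterations. Its independence of $\pi$ will follow from Theorem~\ref{main}. The group
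\[ \Cl_{\rm num}(R)=\A_{d-1}(R)/\ker\nu \]
is free abelian of finite rank.

\section{Main Theorems}\label{mainsec}

In this section $R$ is assumed to have a good alteration $\pi:Y\to\Spec R$. We start with two lemmas on $Y$.

A pair of divisors $(H,Z)$ is \emph{admissible} if $Z=\sum z_iE_i$ with all $z_i>0$, and both $H$ and $H-Z$ are ample. To such a pair we attach the finite length modules
\[ N_t(H,Z)=\Gamma(Y,\OO_Y(tH))\,/\,\Gamma(Y,\OO_Y(tH-tZ)),\qquad t\ge1, \]
and the linear functional on $N^1(Y)$ given by intersection with
\[ \gamma_{H,Z}=Z\cdot\sum_{i=0}^{d-2}H^i(H-Z)^{d-2-i}. \]

\begin{lemma}\label{hilbert}
Let $(H,Z)$ be admissible and $N_t=N_t(H,Z)$. Let $M$ be a module of rank $r\ge0$. Write $\mathcal T$ for the subsheaf of $\mathcal G=\pi^*M$ of sections supported on $E$, $[\mathcal T]$ for its cycle of dimension $d-1$, and $\mathcal G'=\mathcal G/\mathcal T$. Then, as $t\to\infty$,
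\[ \ell(N_t\otimes M)=r\,\ell(N_t)+\frac{t^{d-1}}{(d-1)!}\Big(H^{d-1}\cdot[\mathcal T]+\gamma_{H,Z}\cdot c_1(\mathcal G')\Big)+O(t^{d-2}). \]
Moreover $|N_t|_\Sigma=O(t^{d-1})$ for every finite set $\Sigma$ of nonzero primes.
\end{lemma}

\begin{proof}
Let $t\gg0$. Serre vanishing, applied to the pull-back of a presentation of $M$, gives $\Gamma(\OO_Y(tH))\otimes M\cong\Gamma(\mathcal G(tH))$, and likewise for $H-Z$. So $N_t\otimes M$ is the cokernel of $\Gamma(\mathcal G(tH-tZ))\to\Gamma(\mathcal G(tH))$. The map $\mathcal G(-tZ)\to\mathcal G$ has kernel $\mathcal T(-tZ)$, and its image is isomorphic to $\mathcal G'(-tZ)$. The higher cohomology of $\mathcal T(tH-tZ)$, $\mathcal G'(tH-tZ)$ and $\mathcal G(tH)$ vanishes. Therefore
\begin{equation}\label{euler}
\ell(N_t\otimes M)=\chi(\mathcal G(tH)\otimes\OO_{tZ})
=\chi(\mathcal T(tH))+\sum_{j=0}^{t-1}\chi(\mathcal G'(tH-jZ)\otimes\OO_Z).
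\end{equation}
The first summand is $t^{d-1}H^{d-1}\cdot[\mathcal T]/(d-1)!+O(t^{d-2})$.

A local equation of $Z$ is a nonzerodivisor on $\mathcal G'$. So the $j$-th term of the sum is the value at $\mathcal G'$ of the additive function
\[ \mathcal F\mapsto\chi\big(\mathcal F(tH-jZ)\otimes^{\mathbf L}\OO_Z\big) \]
on $G_0(Y)$. In $G_0(Y)$, the class of $\mathcal G'$ is the sum of $r[\OO_Y]$, of $\sum a_i[\OO_{V_i}]$ where $\sum a_iV_i$ is a divisor representing $c_1(\mathcal G')$, and of classes supported in codimension at least two. The last contribute a polynomial in $(t,j)$ of degree at most $d-3$. A prime divisor $V$ contributes $\chi(\OO_Z(tH-jZ))-\chi(\OO_Z(tH-jZ-V))$. Hence the $j$-th term is
\[ r\chi(\OO_Z(tH-jZ))+\frac{(tH-jZ)^{d-2}\cdot Z\cdot c_1(\mathcal G')}{(d-2)!}+O(t^{d-3}), \]
uniformly for $0\le j<t$. Now sum over $j$, using \eqref{euler} for $M=R$ and the identity $(d-1)\int_0^1(H-uZ)^{d-2}du=\sum_iH^i(H-Z)^{d-2-i}$. This proves the formula.

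For a nonzero prime $\p$, the formula gives $\ell(N_t\otimes R/\p)=O(t^{d-1})$ and $\ell(N_t\otimes\p)-\ell(N_t)=O(t^{d-1})$. The sum of these two quantities is $\ell(\tor_1(N_t,R/\p))$.
\end{proof}

\begin{lemma}\label{span}
The differences $\gamma_{H,Z}-\gamma_{H,Z'}$, with $(H,Z)$ and $(H,Z')$ admissible, span the dual of $N^1(Y)$.
\end{lemma}

\begin{proof}
Suppose that all of them vanish on $L\in N^1(Y)$. The function $f(H,Z)=L\cdot\gamma_{H,Z}$ is a homogeneous polynomial on $N^1(Y)\times\Q^s$. By assumption $f(H,Z)=f(H,Z')$ on a nonempty open cone of triples $(H,Z,Z')$, and hence identically. Setting $Z'=0$ gives $f=0$. The part of $f$ that is linear in $Z$ is $(d-1)L\cdot Z\cdot H^{d-2}$. So
\[ L\cdot H^{d-2}\cdot E_i=0\quad\text{for all $i$ and all $H\in N^1(Y)$.} \]
If $d=2$, this says that $L=0$. If $d\ge3$, replace $H$ by $H+uL$ and take the coefficient of $u$, to get $L^2\cdot H^{d-3}\cdot E_i=0$ as well. For $H$ ample, these two equalities force $L|_{E_i}$ to be numerically trivial, by the Hodge index theorem \cite{Kl}. Thus $L=0$.
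\end{proof}

The next proposition is the exchange of limits mentioned in the introduction.

\begin{proposition}\label{approx}
Let $\lambda:\mathcal N\to\Q$ be linear. Then $\lambda\circ\nu$ is a pointwise limit of $\Q$-linear combinations of the $\tau_N$.
\end{proposition}

\begin{proof}
View $\lambda$ as a functional on $N^1(Y)$ that kills the exceptional divisors. By Lemma~\ref{span}, $\lambda=\sum_jc_j(\gamma_{H_j,Z_j}-\gamma_{H_j,Z'_j})$ with $c_j\in\Q$. Put $N_{j,t}=N_t(H_j,Z_j)$ and $N'_{j,t}=N_t(H_j,Z'_j)$, and define
\begin{align*}
\Phi_t(M)&=\frac{(d-1)!}{t^{d-1}}\sum_jc_j\big(\ell(N_{j,t}\otimes M)-\ell(N'_{j,t}\otimes M)\big),\\
\theta_t&=\frac{(d-1)!}{t^{d-1}}\sum_jc_j\big(\tau_{N_{j,t}}-\tau_{N'_{j,t}}\big).
\end{align*}
Let $M$ be torsion free of rank $r$. It is locally free outside a closed set of codimension at least two. So, in the notation of Lemma~\ref{hilbert}, the image of $c_1(\mathcal G')$ in $\mathcal N$ is $\nu(\cl M)$. The terms $H_j^{d-1}\cdot[\mathcal T]$ cancel in the differences, and the lemma gives
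\begin{equation}\label{limit}
\lim_{t\to\infty}\big(\Phi_t(M)-r\Phi_t(R)\big)=\lambda\nu(\cl M).
\end{equation}

Let $D=\cl(L)$, where $L$ is a nonzero ideal. Apply Proposition~\ref{uniform} to $L$ and to the modules $N_{j,t}$ and $N'_{j,t}$. By the last assertion of Lemma~\ref{hilbert}, there is a constant $C'$, independent of both $t$ and $n$, such that
\[ \big|\Phi_t({}^nL)-\Phi_t({}^nR)-\theta_t(D)q^{d-1}\big|\le C'q^{d-2}. \]
Fix $n$ and let $t\to\infty$. The modules ${}^nL$ and ${}^nR$ have the same rank, and their classes differ by $q^{d-1}D$ by \eqref{classes}. So \eqref{limit} shows that $\Phi_t({}^nL)-\Phi_t({}^nR)$ tends to $q^{d-1}\lambda\nu(D)$. Hence
\[ \limsup_{t\to\infty}|\lambda\nu(D)-\theta_t(D)|\le C'/q . \]
Since $n$ is arbitrary, $\theta_t(D)\to\lambda\nu(D)$.
\end{proof}

For an effective divisor $B=\sum b_i[R/\p_i]$, put $e(B)=\sum b_i\,e(R/\p_i)$, where $e(R/\p_i)$ is the Hilbert-Samuel multiplicity.

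\begin{theorem}\label{main}
For $D\in\A_{d-1}(R)$, the following are equivalent.

$(a)$ $\tau_I(D)=0$ for every $\m$-primary ideal $I$.

$(b)$ $D$ is numerically $\Q$-Cartier.

$(c)$ For every $\epsilon>0$, there are an integer $m\ge1$ and effective divisors $B_+\sim mD$ and $B_-\sim-mD$ with $e(B_\pm)\le\epsilon m$.

Moreover, the $\tau_I$ form a subgroup of $\Hom(\Cl_{\rm num}(R),\R)$ that spans this space over $\R$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). By Proposition~\ref{ideals}, $\tau_N(D)=0$ for all $N$. By Proposition~\ref{approx}, $\lambda\nu(D)=0$ for all $\lambda$. So $\nu(D)=0$.

(b)$\Rightarrow$(c). We may replace $D$ by a positive multiple. Then there is a numerically trivial divisor $W$ on $Y$ with $\pi_*W=(\deg\pi)D$. Fix an ample divisor $H$ on $Y$ and an effective divisor $B_0\sim-\pi_*H$. For a divisor $V$ on $Y$, put $\mu(V)=V\cdot Z_0\cdot(-Z_0)^{d-2}$. Let $V$ be a prime divisor not contained in $E$. Then $\mu(V)\ge0$, because $\OO_Y(-Z_0)$ is globally generated. If $V$ is not exceptional, then $\mu(V)=e(\pi_*V)$ by the intersection-theoretic formula for multiplicities \cite{Ra}.

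For each $j\ge1$, the divisors $H\pm jW$ are ample, since ampleness can be tested numerically on the closed fibre. Choose $a\ge1$ and effective divisors $G_\pm\sim a(H\pm jW)$ that contain no $E_i$. Then
\[ e(\pi_*G_\pm)\le\mu(G_\pm)=a\mu(H). \]
The effective divisors $B_\pm=\pi_*G_\pm+aB_0$ are linearly equivalent to $\pm mD$ with $m=aj\deg\pi$, and
\[ \frac{e(B_\pm)}{m}\le\frac{\mu(H)+e(B_0)}{j\deg\pi}. \]
The right side tends to zero as $j\to\infty$.

(c)$\Rightarrow$(a). For a prime $\p$ of height one,
\[ \varphi^I_n(R)-\varphi^I_n(\p)\le\varphi^I_n(R/\p)\le\ell(R/I)\,\varphi^\m_n(R/\p). \]
Divide by $q^{d-1}$ and let $n\to\infty$. We have $\cl(\p)=-[R/\p]$, and the Hilbert-Kunz multiplicity is at most the Hilbert-Samuel multiplicity. Thus $\tau_I([R/\p])\le\ell(R/I)\,e(R/\p)$, and so $\tau_I(B)\le\ell(R/I)\,e(B)$ for every effective $B$. Taking $B=B_\pm$ gives $|\tau_I(D)|\le\epsilon\,\ell(R/I)$ for every $\epsilon>0$.

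The $\tau_I$ therefore factor through $\Cl_{\rm num}(R)$, and they form a group by Proposition~\ref{ideals}. Their real span is closed in the finite dimensional space $\Hom(\Cl_{\rm num}(R),\R)$. By Proposition~\ref{approx} it contains every $\lambda\circ\nu$, and these span the space.
\end{proof}

The proof of (c)$\Rightarrow$(a) does not use the alteration. Combining the theorem with \eqref{kurano}, we obtain the vanishing criterion.

\begin{theorem}\label{beta}
Let $M$ be a torsion free module of rank $r$. As $I$ ranges over the $\m$-primary ideals, the numbers $\beta_I(M)$ form a subgroup of $\R$. This subgroup is zero if and only if $2\cl(M)-rK$ is numerically $\Q$-Cartier. In particular, $\beta_I(R)=0$ for all $I$ if and only if $R$ is numerically $\Q$-Gorenstein.
\end{theorem}

The first corollary extends Brenner's result for normal graded rings \cite{Br1}.

\begin{corollary}
If $d=2$, then $\varphi^I_n(M)=\alpha_I(M)q^2+O(1)$ for every $I$ and every torsion free $M$.
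\end{corollary}

\begin{proof}
Take $\pi$ birational. The intersection matrix of the $E_i$ is negative definite, so the $E_i$ span $N^1(Y)$ and $\mathcal N=0$.
\end{proof}

\begin{corollary}
Let $R$ be strongly $F$-regular. Then $\bigcap_I\ker\tau_I$ is the torsion subgroup of the class group. In particular, $R$ is $\Q$-Gorenstein if and only if $\beta_I(R)=0$ for every $I$.
\end{corollary}

\begin{proof}
It suffices to show that $\ker\nu$ is finite. We adapt the count that Polstra \cite{Po2} and Martin \cite{Ma} made for torsion classes. The ring $R$ is normal, and by \cite{AL} there is $\sigma>0$ such that ${}^nR$ has a free summand of rank at least $\sigma q^d$ for $n\gg0$.

Let $D\in\ker\nu$, and take $m$ and $B_\pm$ as in Theorem~\ref{main}(c) with $\epsilon=\sigma/8$. Then $B_++B_-$ is the divisor of some $g\in R$ with $e(R/gR)\le2\epsilon m$. Choose an effective $B_1\sim D$ and a nonzero $h\in R(-B_1)$. Write $q=um+v$ with $0\le v<m$, and put $B=uB_++vB_1\sim qD$. Since $g^uh^v\in R(-B)$, the number of generators of ${}^n(R/R(-B))$ is at most
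\[ u\,\varphi^\m_n(R/gR)+v\,\varphi^\m_n(R/hR)\le(2\epsilon+o(1))q^d . \]
If a module surjects onto $R^a$, then a submodule whose quotient has $b\le a$ generators surjects onto $R^{a-b}$. So for $n\gg0$, the module ${}^n(R(-qD))$ has a free summand of rank at least $\sigma q^d/2$. Tensor with $R(D)$ and take the reflexive hull. We find that ${}^nR$ has at least $\sigma q^d/2$ summands isomorphic to $R(D)$. Since ${}^nR$ has rank $q^d$, the Krull-Schmidt theorem over $\widehat R$ shows that there are at most $2/\sigma$ such classes $D$.
\end{proof}

The following example separates Theorem~\ref{beta} from Theorem~\ref{known2}(b). The underlying obstruction, which comes from zero-cycles, is due to Roberts and Srinivas \cite{RS}; see also \cite[Section 5]{DK}.

\begin{example}\label{K3}
Let $X_0$ be a K3 surface over $\overline{\mathbb F}_p$ of Picard number less than $22$, for instance an ordinary one. Let $k$ be an algebraic closure of its function field, and let $P\in X_0(k)$ be the generic point. Let $\rho:X\to(X_0)_k$ be the blow-up of $P$, with exceptional curve $C$, so that $K_X=C$. Let $H$ be a high multiple of an ample divisor on $X$, and let $R$ be the local ring at the vertex of the cone over $(X,H)$. Since $H^1(X,\OO_X(jH))=0$ for all $j$, the ring $R$ is normal and Cohen-Macaulay of dimension three.

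The blow-up $Y$ of $\m$ is a good alteration. Its only exceptional divisor is $X$, and we have $X|_X=-H$ and $K_Y|_X=C+H$. As $C^2<0$, the class of $C$ is not numerically a multiple of $H$. So $R$ is not numerically $\Q$-Gorenstein, and $\beta_I(R)\ne0$ for some $I$.

Now suppose that $R/I$ has a finite free resolution $\mathbb G$. The complex $\pi^*\mathbb G$ is supported on $X$, so it defines a class $\xi\in K_0(X)$. Its restriction to $X$ is $\xi\cdot(1-[\OO_X(H)])$, and this is zero because the restriction is pulled back from a point. Hence $\ch(\xi)\cdot H=0$ in the rational Chow ring of $X$. So $\xi$ has rank zero, and $\gamma=c_1(\xi)$ satisfies $\gamma\cdot H=0$ in $\mathrm{CH}_0(X)_\Q$.

The Frobenius pull-backs of $\mathbb G$ are acyclic \cite{PS}, and the higher direct images of $\OO_Y$ have finite length. So $\varphi^I_n(R)$ is the Euler characteristic of the $n$-th Frobenius pull-back of $\pi^*\mathbb G$. By Riemann-Roch on $Y$, the coefficient of $q^2$ is
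\[ \beta_I(R)=-\tfrac12\deg(\gamma\cdot K_Y|_X)=-\tfrac12\deg(\gamma\cdot C). \]
Write $H=\rho^*H_0-aC$ with $a>0$, and $\gamma=\rho^*\gamma_0+bC$. The classes $H_0$ and $\gamma_0$ are defined over $\overline{\mathbb F}_p$, and
\[ 0=\rho_*(\gamma\cdot H)=\gamma_0\cdot H_0+ab[P]\quad\text{in }\mathrm{CH}_0((X_0)_k)_\Q . \]
If $b\neq0$, then a multiple of the generic point is rationally equivalent to a cycle defined over $\overline{\mathbb F}_p$. Bloch's decomposition of the diagonal \cite[Appendix to Lecture 1]{Bl} then shows that the second $\ell$-adic cohomology of $X_0$ is spanned by divisors, contrary to the choice of $X_0$. So $b=0$, and $\beta_I(R)=0$ for every $I$ of finite projective dimension.
\end{example}

\section{The Third Term of the Hilbert-Kunz Function}\label{thirdsec}

If \eqref{shape} holds, then the sequence $(\varphi^I_n(M)-\alpha q^d-\beta q^{d-1})/q^{d-2}$ has only finitely many limit points. We show that it can have infinitely many. The idea of converting an irrational boundary point of an ample cone into Hilbert-Kunz data is Brenner's \cite{Br2}, and abelian surfaces were used in a similar way by Cutkosky and Srinivas \cite{CS}. Here we need the lengths up to a bounded error, and we obtain this from a pair of linked ideals.

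\begin{theorem}\label{third}
Let $p$ be a prime and $d\ge3$. There are a normal local ring $R$ of dimension $d$ at a closed point of a variety over $\overline{\mathbb F}_p$, and an $\m$-primary ideal $I$, such that $\beta_I(R)=0$ and the bounded sequence
\[ \big(\varphi^I_n(R)-\alpha_I(R)q^d\big)/q^{d-2} \]
has infinitely many limit points. For $d=3$, the ring $R$ can be taken to be an isolated singularity. If one asks only for a domain that is regular in codimension one, one can take $I=\m$.
\end{theorem}

\begin{proof}
Adjoining a variable to both $R$ and $I$ multiplies the Hilbert-Kunz function by $q$. So we may assume $d=3$. Put $k=\overline{\mathbb F}_p$.

\emph{Step 1: an abelian surface.} Let $A$ be the product of an elliptic curve over $k$ with itself, with fibres $F_1,F_2$ and diagonal $\Delta$. Put $H=3(F_1+F_2)$ and $L=\Delta-2F_2$. Then $H^2=18$, $H\cdot L=0$ and $L^2=-4$. Hence $\chi(\OO_A(mH\pm qL))=9m^2-2q^2$, which is never zero. A line bundle on an abelian variety with nonzero Euler characteristic has only one nonzero cohomology group \cite[\S16]{Mu}. So
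\[ h^1(\OO_A(mH\pm qL))=\max\{0,\,2q^2-9m^2\}. \]
Put $\xi=\sqrt2/3$ and $B_2(u)=u^2-u+\frac16$, and let $\{y\}$ denote the fractional part of $y$. Direct summation gives $\sum_{|m|\le y}(y^2-m^2)=\frac43y^3-2yB_2(\{y\})+O(1)$. Therefore
\begin{equation}\label{an}
a_n:=\sum_{m\in\mathbb Z}h^1(\OO_A(mH\pm qL))=\tfrac{8\sqrt2}{9}\,q^3-6\sqrt2\,B_2(\{\xi q\})\,q+O(1).
\end{equation}

Let $S=\bigoplus_mH^0(A,\OO_A(mH))$, with homogeneous maximal ideal $\m$, and let $R=S_\m$. The ring $S$ is standard graded and normal, with an isolated singularity. The module $H^2_\m(S)=H^1(A,\OO_A)$ has length two and lies in degree zero. Since $\omega_A$ is trivial, $K=0$, and so $\beta_I(R)=0$ for all $I$.

\emph{Step 2: linked ideals.} Fix $b\ge1$ such that $bH\pm L$ are very ample. Choose smooth irreducible curves $C_1\in|bH+L|$ and $C_2\in|bH-L|$, with homogeneous prime ideals $J_1$ and $J_2$. Then $J_1\cap J_2=(f)$ for a form $f$ of degree $2b$, and $J_1^{[q]}\cap J_2^{[q]}=(f^q)$ by normality. Put $M_i=S/J_i^{[q]}$ for $i=1,2$, and $M_3=S/(J_1+J_2)^{[q]}$. We have an exact sequence
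\begin{equation}\label{link}
0\longrightarrow S/(f^q)\longrightarrow M_1\oplus M_2\longrightarrow M_3\longrightarrow0 .
\end{equation}
Write $h^j(M)=\ell(H^j_\m(M))$. We have $H^0_\m(S/(f^q))=0$, and $H^1_\m(S/(f^q))$ has length two and lies in degree $2bq$. So \eqref{link} gives
\begin{equation}\label{h0}
h^0(M_3)=h^0(M_1)+h^0(M_2)+O(1).
\end{equation}
For $i=1,2$, the module $H^1_\m(M_i)$ is the kernel of $H^2_\m(J_i^{[q]})\to H^2_\m(S)$, and $H^2_\m(J_i^{[q]})=\bigoplus_mH^1(A,\OO_A(mH-qC_i))$. Hence
\begin{equation}\label{h1}
h^1(M_i)=a_n+O(1),
\end{equation}
and $H^1_\m(M_i)$ lies in degrees between $0$ and $2bq$.

We claim that there is $c\ge2b$, independent of $q$, such that the modules $H^0_\m(M_i)$, $i=1,2,3$, vanish in degrees greater than $cq$. By \eqref{link} it suffices to treat $i=1,2$. Sheafify the first steps of a graded free resolution of $J_i$ to get an exact sequence $\mathcal F_2\to\mathcal F_1\to\mathcal F_0\to\OO_A(-C_i)\to0$. Each $\mathcal F_j$ is a sum of line bundles $\OO_A(-aH)$, and we take $c$ at least as large as every $a$ that occurs. Pull back by the $n$-th power of Frobenius, which is flat, and twist by $mH$ with $m>cq$. The three sums of line bundles then have no higher cohomology. Since $\dim A=2$, the last map is surjective on global sections. This says that $J_i^{[q]}$ agrees with its saturation in degree $m$, which proves the claim.

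\emph{Step 3: three Hilbert-Kunz functions.} Choose linear forms $x,y$ with no common zero on $C_1\cup C_2$, such that $x$ does not vanish at any point of $C_1\cap C_2$. Fix an integer $t>c$, and define the $\m$-primary ideals
\[ I_1=J_1+(x^t,y^t),\qquad I_2=J_2+(x^t,y^t),\qquad I_3=J_1+J_2+(x^t). \]
Put $u=x^{tq}$ and $v=y^{tq}$. For degree reasons, $(u,v)M_i$ meets $H^0_\m(M_i)$ only in zero, and for $i=1,2$ both $u$ and $v$ kill $H^1_\m(M_i)$.

Let $i=1,2$ and $\overline M=M_i/H^0_\m(M_i)$. The element $u$ is a nonzerodivisor on $\overline M$, so $H^0_\m(\overline M/u\overline M)\cong H^1_\m(M_i)$. This submodule is exactly the kernel of $v$ on the one-dimensional module $\overline M/u\overline M$. Hence $\ell(\overline M/(u,v)\overline M)=e(u,v;M_i)+h^1(M_i)$, and
\[ \varphi^{I_i}_n(R)=t^2(C_i\cdot H)\,q^3+h^0(M_i)+h^1(M_i). \]
The module $M_3$ has dimension one and multiplicity $q^2(C_1\cdot C_2)$, so
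\[ \varphi^{I_3}_n(R)=t\,(C_1\cdot C_2)\,q^3+h^0(M_3). \]
By \eqref{an}, \eqref{h0} and \eqref{h1}, there is a constant $\alpha$ such that
\begin{equation}\label{comb}
\varphi^{I_1}_n(R)+\varphi^{I_2}_n(R)-\varphi^{I_3}_n(R)=\alpha q^3-12\sqrt2\,B_2(\{\xi p^n\})\,q+O(1).
\end{equation}

\emph{Step 4: conclusion.} Suppose that $\xi p^n$ had only finitely many limit points in $\R/\mathbb Z$. They would form a finite set stable under multiplication by $p$, so they would be rational. Then $w\xi p^n\to0$ in $\R/\mathbb Z$ for some integer $w\ge1$. Multiplication by $p$ is expanding near $0$, so $w\xi p^n\in\mathbb Z$ for large $n$. This is impossible, because $\xi$ is irrational. Since $B_2$ is at most two-to-one, $B_2(\{\xi p^n\})$ has infinitely many limit points.

The three sequences $(\varphi^{I_i}_n(R)-\alpha_{I_i}(R)q^3)/q$ are bounded by Theorem~\ref{known1}. By \eqref{comb}, at least one of them has infinitely many limit points. Let $I$ be the corresponding ideal.

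Finally, the subring $R'=k+IR$ has finite colength in $R$. So it is a Noetherian local domain with an isolated singularity, and its maximal ideal is $\m'=IR$. The $R'$-module ${}^n(R/R')$ has length independent of $n$. Tensoring $0\to{}^nR'\to{}^nR\to{}^n(R/R')\to0$ with $k$ over $R'$ therefore gives $\varphi^{\m'}_n(R')=\varphi^I_n(R)+O(1)$.
\end{proof}

\section{Appendix: Uniform Estimates for Modules of Finite Length}\label{app}

We prove Propositions~\ref{uniform} and \ref{ideals}. The first follows the argument of \cite{HMM}, in the form given in \cite[Section 5]{CK}, while keeping track of the dependence on $N$. The tool for this is a known filtration lemma (see \cite{Po1}), whose short proof we include.

\begin{lemma}\label{filt}
Let $T$ be a module of dimension $t$. There are a constant $C$ and a finite set $\Sigma\subset\operatorname{Supp}T$ such that each ${}^nT$ has a filtration with at most $Cq^t$ factors, all of the form $R/\p$ with $\p\in\Sigma$.
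\end{lemma}

\begin{proof}
We use induction on $t$, and we may assume $T=R/\p$. The case $t=0$ is clear. Otherwise there is an exact sequence $0\to T^{\oplus p^t}\to{}^1T\to T'\to0$ with $\dim T'<t$. Applying ${}^n(-)$ gives filtrations of the ${}^nT$ whose lengths satisfy $b_{n+1}\le p^tb_n+C'q^{t-1}$. They involve only $\p$ and the primes needed for $T'$. It follows that $b_n=O(q^t)$.
\end{proof}

We shall also use Bourbaki's theorem \cite[VII, \S4.9]{Bou}: a torsion free module of rank $r\ge1$ over a normal Noetherian domain is an extension of an ideal by a free module of rank $r-1$.

\begin{proof}[Proof of Proposition~\ref{uniform}]
Write $O^*$ for any function of $(N,n)$ that is bounded in absolute value by $C|N|_\Sigma q^{d-2}$, with $C$ and $\Sigma$ independent of $N$ and $n$. If $\dim T\le d-2$, then Lemma~\ref{filt} gives $\ell(\tor_i(N,{}^nT))=O^*$ for $i=0,1$. Consequently
\begin{equation}\label{pseudo}
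\varphi^N_n(M)=\varphi^N_n(M')+O^*\quad\text{if $M\subset M'$ and $\dim M'/M\le d-2$.}
\end{equation}
For $M$ torsion free of rank $r$, put $\delta_n(M)=\varphi^N_n(M)-r\varphi^N_n(R)$.

We first show that $\delta_n(M)=O^*$ if $\cl(M)=0$. Let $\overline R$ be the normalization of $R$, and let $\overline M$ be the $\overline R$-module generated by $M$ inside its tensor product with the fraction field. Both $\overline R/R$ and $\overline M/M$ have dimension at most $d-2$. Take an exact sequence $0\to\overline R^{\,r-1}\to\overline M\to\mathfrak a\to0$ with $\mathfrak a$ an ideal of $\overline R$. Then $\cl(\mathfrak a)=0$. After multiplying $\mathfrak a$ by an element of the fraction field, we may assume that $\dim\overline R/\mathfrak a\le d-2$. Right exactness of the tensor product and \eqref{pseudo} give $\delta_n(M)\le O^*$. Now take an exact sequence $0\to M_1\to R^s\to M\to0$. The same bound holds for $M_1$, and $\delta_n(M)+\delta_n(M_1)\ge0$. Hence $\delta_n(M)=O^*$.

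If $M$ and $M'$ are torsion free with the same class, we add to each an ideal of the opposite class and conclude that $\delta_n(M)=\delta_n(M')+O^*$. By \eqref{classes}, this applies to ${}^1M$ and $M^{\oplus p^{d-1}}\oplus({}^1R)^{\oplus r}$. It yields
\[ \delta_{n+1}(M)=p^{d-1}\delta_n(M)+O^* . \]
So consecutive terms of $\delta_n(M)/q^{d-1}$ differ by at most $C|N|_\Sigma/q$. The sequence therefore converges, and its $n$-th term is within $2C|N|_\Sigma/q$ of the limit. The limit depends only on $\cl(M)$ and is additive on direct sums. It defines $\tau_N$.
\end{proof}

\begin{lemma}\label{koszul}
Let $S=k[[x_1,\dots,x_d]]$, and let $Q$ be an $S$-module that is free at all primes of height at most one. Then $\ell(\tor_i^S(k,{}^nQ))=O(q^{d-2})$ for every $i\ge1$.
\end{lemma}

\begin{proof}
For modules of dimension at most $d-2$, the bound follows from Lemma~\ref{filt}. This applies to the torsion submodule of $Q$, so we may assume that $Q$ is torsion free and nonzero. Since $S$ is factorial, there is an exact sequence $0\to S^{r-1}\to Q\to\mathfrak a\to0$ with $\dim S/\mathfrak a\le d-2$. As ${}^nS$ is free, $\tor_i^S(k,{}^nQ)$ embeds in $\tor_i^S(k,{}^n\mathfrak a)\cong\tor_{i+1}^S(k,{}^n(S/\mathfrak a))$.
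\end{proof}

\begin{proof}[Proof of Proposition~\ref{ideals}]
Let $N$ have finite length, and let $x=x_1,\dots,x_d$ be a system of parameters that kills $N$. The completion $\widehat R$ is reduced and equidimensional, so it is finite and torsion free over $S=k[[x]]$. Let $L$ be a nonzero ideal of $R$ and put $M={}^n\widehat L$. By Lemma~\ref{koszul} and Serre's formula for the multiplicity,
\begin{equation}\label{kos}
\ell(H_1(x;M))=O(q^{d-2}),\qquad\ell(M/xM)=e(x;R)\,q^d+O(q^{d-2}).
\end{equation}

To make $N$ cyclic, we use the push-out construction of \cite[Lemma 9.10]{Sr}, as in the proof of \cite[Theorem 3.5]{CK}. Suppose that $N$ is generated by $u_1,\dots,u_s$ with $s\ge2$. Put $v_1=u_1$, $v_2=u_2$ and $v_i=0$ for $2<i\le d$, and let
\[ N'=(N\oplus R)\Big/\sum_{i=1}^dR\,(v_i,-x_i). \]
This module has finite length and is generated by $s-1$ elements. There is an exact sequence
\[ H_1(x;M)\longrightarrow N\otimes M\longrightarrow N'\otimes M\longrightarrow M/xM\longrightarrow0, \]
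in which the first map sends the class of a cycle $(m_i)$ to $\sum v_i\otimes m_i$. By \eqref{kos}, $\varphi^{N'}_n(L)=\varphi^N_n(L)+e(x;R)q^d+O(q^{d-2})$. The same holds with $R$ in place of $L$, so $\tau_{N'}=\tau_N$. Repeating this step, we reach a nonzero cyclic module $R/I$. For $N=0$ we may take $I=(x)$, by \eqref{kos}. This proves the first assertion.

Since $\tau_{N\oplus N'}=\tau_N+\tau_{N'}$, it remains to realize $-\tau_N$. Write $N=\coker(\psi:R^a\to R^b)$, and put $N^t=\coker(\psi^T)\otimes R/(x)$. With $P=M/xM$ and $P^\vee=\Hom_k(P,k)$, duality over $k$ gives
\[ \ell(N^t\otimes M)=\ell(N\otimes P^\vee)+(a-b)\,\ell(P). \]
Let $M^\dagger=\Hom_S(M,S)$. Duality over $S$ commutes with ${}^n(-)$, so $M^\dagger$ is the completion of ${}^n\Hom_R(L,\omega)$. Dualize a free presentation of $\widehat L$ over $S$, and let $Q$ be the cokernel. Then $Q$ is free in codimension one, and ${}^nQ$ is obtained in the same way from a free presentation of $M$. Hence the natural $\widehat R$-linear map
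\[ M^\dagger/xM^\dagger\longrightarrow\Hom_S(M,k)=P^\vee \]
has kernel $\tor_2^S(k,{}^nQ)$ and cokernel $\tor_1^S(k,{}^nQ)$. Both have length $O(q^{d-2})$ by Lemma~\ref{koszul}. Together with \eqref{kos}, this gives
\[ \varphi^{N^t}_n(L)=\varphi^N_n(\Hom_R(L,\omega))+(a-b)\,e(x;R)\,q^d+O(q^{d-2}). \]
Subtract the same formula for $L=R$. With $D=\cl(L)$, formula \eqref{classes} yields $\tau_{N^t}(D)=\tau_N(K-D)-\tau_N(K)=-\tau_N(D)$.
\end{proof}

\end{document}
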